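\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Toroidal solutions from gauge symmetry]{Toroidal solutions of the octahedron equation from gauge symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Francesco and Soto-Garrido that solves the octahedron equation with $m$-toroidal initial data. We show that advancing the solution by two time steps amounts to a translation and a gauge transformation. Both are symmetries of the equation, so it suffices to check this on two time slices, where it is the equation itself. The factorized solution and its periodic cross-ratios follow at once, and only one of the two periods of the torus is used. We also derive the linear system for the dimer density.
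\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The octahedron equation, or $A_\infty$ $T$-system, is a quadratic recursion on the lattice $\Z^3$. By a theorem of Speyer \cite{SPY}, its solution with flat initial data is the partition function of weighted dimers on an Aztec diamond. For general weights this is a complicated Laurent polynomial.

Di Francesco and Soto-Garrido \cite{DS} found a family of doubly periodic initial data, called $m$-toroidal, for which the solution factorizes completely. Their main theorem \cite[Theorem 4.2]{DS} gives the product formula, together with explicit values for two cross-ratios $L_{i,j,k}$ and $R_{i,j,k}$ of the solution. These values are periodic in space and time. The dimer density is therefore governed by a finite linear system \cite[Theorem 4.6]{DS}, from which the arctic curves of that paper are computed. Berggren \cite{BER} later analyzed the same model by Wiener--Hopf factorization, and Di Francesco and Vu \cite{DV} carried the $T$-system method over to slanted initial data.

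The proof in \cite{DS} is a verification. The answer is written as a product of three factors, the cross-ratios of each factor are computed according to parities, and the results are found to satisfy $L+R=1$. A second route to such formulas comes from cluster algebras. One shows by induction on mutations that the variables keep a factorized form, and then solves a recursion for the exponents. This is the method of Leoni, Musiker, Neel and Turner \cite{LMNT} for the $dP_3$ quiver, and of Galashin and Pylyavskyy \cite{GP} for twists of quivers. The latter work is the closest to our subject after \cite{DS}, since for even $m$ the $m$-toroidal quiver is the twist of a cycle of length $2m$.

Here we prove the theorem without substituting a product formula into the equation and without a recursion for its exponents. Everything comes from the identity
$$T_{i,j,k+2}=\frac{P_{i-j+k}}{P_{i-j-k-1}}\;T_{i+1,j+1,k},$$
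where $P$ is a sequence read off from the initial data. The identity holds because its two sides solve the octahedron equation and agree at $k=0$ and $k=-1$. Iterating it gives the product formula. The prefactor cancels from $L$ and $R$, so these can be read off from the initial data as well.

The gauge symmetry we use is classical for Hirota's bilinear equation (see \cite{ZAB}). The idea of getting product formulas from weights that recur up to rescaling is also known: Propp \cite{PRO}, Ciucu \cite{CIU} and Lai \cite{LAI} use it for edge weights under domino shuffling. Our contribution is to apply it to the solution $T$ itself, starting one step before the initial data. No second iterate of the equation then has to be computed.

Section 2 sets up the equation and its symmetries, and illustrates the argument on uniform data. Section 3 contains the proof of the main theorem, followed by the system for the density. Section 4 compares the proof with the earlier ones. No result from the literature is used in the proofs.

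\section{$T$-system and gauge symmetry}

\subsection{The $T$-system and its cross-ratios}

The unknowns are $T_{i,j,k}$, for $(i,j,k)\in\Z^3$ with $i+j+k$ odd. To each point $(i,j,k)$ with $i+j+k$ even we attach the relation \emph{centered} at that point:
\begin{equation}\label{Tsys}
T_{i,j,k+1}T_{i,j,k-1}=T_{i+1,j,k}T_{i-1,j,k}+T_{i,j+1,k}T_{i,j-1,k}.
\end{equation}
At the same points we define the cross-ratios
\begin{equation}\label{LR}
L_{i,j,k}=\frac{T_{i+1,j,k}T_{i-1,j,k}}{T_{i,j,k+1}T_{i,j,k-1}},\qquad
R_{i,j,k}=\frac{T_{i,j+1,k}T_{i,j-1,k}}{T_{i,j,k+1}T_{i,j,k-1}}=1-L_{i,j,k}.
\end{equation}
The initial data are
$$T_{i,j,0}=t_{i,j}\quad(i+j\ \text{odd}),\qquad T_{i,j,1}=t_{i,j}\quad(i+j\ \text{even}).$$
We take $t_{i,j}>0$, as in the dimer model; Remark \ref{general} covers other values. Solving \eqref{Tsys} forward and backward in $k$ gives a positive solution defined for all $k\in\Z$. For the same reason, \emph{two positive solutions that agree at two consecutive values of $k$ are equal}.

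\subsection{Symmetries}

Translation by a vector with even coordinate sum maps solutions to solutions. We need one more symmetry.

\begin{lemma}\label{gauge}
Let $f,g$ be positive functions on $\Z$. If $T_{i,j,k}$ is a positive solution of \eqref{Tsys}, then so is
$f(i-j+k)\,g(i-j-k)\,T_{i,j,k}$, and the two solutions have the same cross-ratios.
\end{lemma}

\begin{proof}
Put $p=i-j+k$ and $q=i-j-k$. Each of the three products in \eqref{Tsys} is multiplied by the same factor $f(p+1)f(p-1)g(q+1)g(q-1)$.
\end{proof}

\subsection{The uniform case}

Suppose that all $t_{i,j}=1$. Then $T_{i,j,k}=T_k$ depends only on $k$, and one step in each direction gives $T_2=T_{-1}=2$. The sequence $T_{k+2}$ is a solution by translation. So is $2^{2k+1}T_k$, by Lemma \ref{gauge}, because $2^{2k+1}=2^{i-j+k}/2^{i-j-k-1}$. They agree at $k=0$ and $k=-1$. Hence $T_{k+2}=2^{2k+1}T_k$ for all $k$, which gives the familiar value $T_k=2^{k(k-1)/2}$. The general proof is the same, with the powers $2^s$ replaced by a sequence $P_s$.

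\section{Toroidal initial data}

\subsection{Exact solution}

\begin{defn}
The initial data are called \emph{cylindrical} if $t_{i+2,j+2}=t_{i,j}$ for all $i,j$. They are called \emph{$m$-toroidal} \cite{DS} if in addition $t_{i+m,j-m}=t_{i,j}$ for all $i,j$.
\end{defn}

In this subsection the data need only be cylindrical. Two values then alternate along each diagonal $i-j=\text{const}$. As in \cite{DS}, we name them
$$a_n=t_{n+1,-n},\qquad b_n=t_{n+2,1-n},\qquad c_n=t_{n,-n},\qquad d_n=t_{n+1,1-n}\qquad(n\in\Z).$$
The data are $m$-toroidal when these four sequences have period $m$. In this notation, the values around a site $(i,j)$ are as follows.
\begin{equation}\label{table}
\begin{array}{cc|cc|cc|cc}
i+j \bmod 4 & i-j & t_{i,j} & t_{i+1,j+1} & t_{i+1,j} & t_{i-1,j} & t_{i,j+1} & t_{i,j-1}\\ \hline
0 & 2n   & c_n & d_n & a_n     & b_{n-1} & a_{n-1} & b_n\\
2 & 2n   & d_n & c_n & b_n     & a_{n-1} & b_{n-1} & a_n\\
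1 & 2n+1 & a_n & b_n & d_{n+1} & c_n     & d_n     & c_{n+1}\\
3 & 2n+1 & b_n & a_n & c_{n+1} & d_n     & c_n     & d_{n+1}
\end{array}
\end{equation}
We interlace the two sequences $x_n,y_n$ of \cite{DS} into a single sequence $w_s$:
$$w_{2n+1}=x_n=\frac{c_nd_{n+1}+c_{n+1}d_n}{a_nb_n},\qquad
w_{2n}=y_n=\frac{a_{n-1}b_n+a_nb_{n-1}}{c_nd_n}.$$
By \eqref{table}, this definition says that for all $i,j$,
\begin{equation}\label{wdef}
t_{i+1,j}\,t_{i-1,j}+t_{i,j+1}\,t_{i,j-1}=w_{i-j}\;t_{i,j}\,t_{i+1,j+1}.
\end{equation}
Define $P_s$ for $s\in\Z$ by $P_0=1$ and $P_s/P_{s-1}=w_s$.

\begin{lemma}\label{shift}
For cylindrical initial data and all $(i,j,k)\in\Z^3$ with $i+j+k$ odd,
\begin{equation}\label{key}
T_{i,j,k+2}=\frac{P_{i-j+k}}{P_{i-j-k-1}}\;T_{i+1,j+1,k}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are positive solutions of \eqref{Tsys}, by translation invariance and Lemma \ref{gauge}. It is therefore enough to compare them at $k=0$ and at $k=-1$, where \eqref{key} reads, respectively,
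$$T_{i,j,2}=w_{i-j}\,t_{i+1,j+1}\qquad\text{and}\qquad T_{i+1,j+1,-1}=w_{i-j}\,t_{i,j}.$$
By \eqref{wdef} and $t_{i+2,j+2}=t_{i,j}$, these are the relations \eqref{Tsys} centered at $(i,j,1)$ and at $(i+1,j+1,0)$, divided by $t_{i,j}$ and by $t_{i+1,j+1}$.
\end{proof}

To state the theorem in its original form, set $\theta_{i,j,k}=t_{i+\lfloor k/2\rfloor,\,j+\lfloor k/2\rfloor}$ and
$$u_{p,n}=\prod_{\ell=0}^{p-1}(x_{n-\ell-1})^{\frac{p+1}{2}-\left|\frac{p-1}{2}-\ell\right|},\qquad
v_{p,n}=\prod_{\ell=0}^{p-1}(y_{n-\ell-1})^{\frac{p+1}{2}-\left|\frac{p-1}{2}-\ell\right|},$$
with empty products equal to $1$. Set also
$$\lambda_n=\frac{a_nb_{n-1}}{a_nb_{n-1}+a_{n-1}b_n},\qquad
\mu_n=\frac{c_{n+1}d_n}{c_{n+1}d_n+c_nd_{n+1}}.$$
For $m$-toroidal data, the following is \cite[Theorem 4.2]{DS}.

\begin{thm}\label{main}
Let the initial data be cylindrical. For $k\ge0$ and $i+j+k$ odd, with $N=\frac{i-j+k-1}{2}$, we have
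\begin{equation}\label{sol}
T_{i,j,k}=\theta_{i,j,k}\prod_{|r|\le k-2}(w_{i-j+r})^{\left\lfloor\frac{k-|r|}{2}\right\rfloor}
=u_{k-1,N}\;v_{k-2,N}\;\theta_{i,j,k}.
\end{equation}
For $i+j+k$ even, with $n=\lfloor\frac{i-j}{2}\rfloor$, we have
\begin{equation}\label{Lsol}
L_{i,j,k}=1-R_{i,j,k}=
\begin{cases}
\lambda_n   & k\ \text{even},\quad i+j+k\equiv0 \pmod 4,\\
1-\lambda_n & k\ \text{even},\quad i+j+k\equiv2 \pmod 4,\\
1-\mu_n     & k\ \text{odd},\quad\ i+j+k\equiv2 \pmod 4,\\
\mu_n       & k\ \text{odd},\quad\ i+j+k\equiv0 \pmod 4.
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
For $k\ge0$ the prefactor in \eqref{key} is $\prod_{|r|\le k}w_{i-j+r}$. Applying \eqref{key} $\lfloor k/2\rfloor$ times gives
\begin{equation}\label{windows}
T_{i,j,k}=\theta_{i,j,k}\prod_{h=1}^{\lfloor k/2\rfloor}\ \prod_{|r|\le k-2h}w_{i-j+r}.
\end{equation}
The index $r$ occurs once for each $h\geq 1$ with $2h\le k-|r|$, which proves the first equality in \eqref{sol}. The second is a change of notation: the factors with $r=k-2-2\ell$ are those of $u_{k-1,N}$, and the factors with $r=k-3-2\ell$ are those of $v_{k-2,N}$.

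By Lemma \ref{gauge}, taking cross-ratios in \eqref{key} gives $L_{i,j,k+2}=L_{i+1,j+1,k}$. These two points have the same $i-j$, the same coordinate sum and the same parity of $k$. So it suffices to prove \eqref{Lsol} for $k\in\{0,1\}$. There
$$L_{i,j,k}=\frac{t_{i+1,j}\,t_{i-1,j}}{t_{i+1,j}\,t_{i-1,j}+t_{i,j+1}\,t_{i,j-1}},$$
and the four rows of \eqref{table} give the four lines of \eqref{Lsol}, in order.
\end{proof}

\begin{remark}\label{general}
Positivity is no restriction. Each relation \eqref{Tsys} for the product \eqref{sol}, and each instance of \eqref{Lsol}, is an identity of rational functions in finitely many of the $a_n,b_n,c_n,d_n$. It holds for positive values, hence identically. For real or complex data with all $t_{i,j},x_n,y_n$ nonzero, the product is thus a nowhere vanishing solution, and so it is the only solution. These nonvanishing conditions are exactly what is needed for $x_n,y_n$ and the ratios \eqref{LR} at $k=0,1$ to be defined.
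\end{remark}

\begin{example}
Let $t_{i,j}=a,b,c,d$ for $(i,j)\equiv(0,0),(1,1),(0,1),(1,0)$ mod $2$. By \eqref{wdef}, $w_s=\frac{a^2+b^2}{cd}$ for odd $s$ and $w_s=\frac{c^2+d^2}{ab}$ for even $s$. The inner product in \eqref{windows} has $k-2h+1$ factors of the first kind and $k-2h$ of the second. Summing over $h$, we recover \cite[Lemma 3.1]{DS}:
$$T_{i,j,k}=\left(\frac{a^2+b^2}{cd}\right)^{\lfloor k^2/4\rfloor}
\left(\frac{c^2+d^2}{ab}\right)^{\lfloor (k-1)^2/4\rfloor}\theta_{i,j,k}.$$
\end{example}

\subsection{Density: the linear system}

The main theorem is now proved. For completeness we derive its consequence for the density, along the lines of \cite{DS}. From here on the data are positive and $m$-toroidal. Let $\Lambda\subset\Z^3$ be the lattice generated by $(2,2,0)$, $(m,-m,0)$ and $(1,1,2)$.

\begin{cor}\label{periodic}
The cross-ratios $L$ and $R$ are invariant under translation by $\Lambda$.
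\end{cor}

\begin{proof}
The expression \eqref{Lsol} depends only on $i-j$ mod $2m$, on $k$ mod $2$ and on $i+j+k$ mod $4$. Each generator preserves these three residues.
\end{proof}

For $k\ge0$ the density is $\rho_{i,j,k}=t_{0,0}\,\partial_{t_{0,0}}\log T_{i,j,k}$. The derivative is taken in the single variable $t_{0,0}$ and then evaluated at the toroidal data. In particular $\rho_{i,j,0}=0$ and $\rho_{i,j,1}=\delta_{i,0}\delta_{j,0}$. By convention we put $\rho_{i,j,k}=0$ for $k<0$. Then, whenever $i+j+k$ is even,
\begin{equation}\label{rho}
\begin{split}
\rho_{i,j,k+1}+\rho_{i,j,k-1}&-L_{i,j,k}(\rho_{i+1,j,k}+\rho_{i-1,j,k})\\
&-R_{i,j,k}(\rho_{i,j+1,k}+\rho_{i,j-1,k})=\delta_{i,0}\delta_{j,0}\delta_{k,0}.
\end{split}
\end{equation}
For $k\ge1$ this is the logarithmic derivative of \eqref{Tsys}, and for $k\le0$ it restates the initial values.

The points with odd coordinate sum fall into $4m$ classes modulo $\Lambda$. They are represented by the points of the slices $k=0,1$ that carry $a_n,b_n,c_n,d_n$, for $n\in\Z/m\Z$. Let $A_n,B_n,C_n,D_n$ be the sums of $\rho_{i,j,k}X^iY^jZ^k$ over the corresponding classes. By \eqref{rho}, $\rho$ has finite support in each slice, so these are power series in $Z$ whose coefficients are Laurent polynomials in $X,Y$. Their total is the generating function of the density.

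\begin{thm}\label{system}
The series $A_n,B_n,C_n,D_n$, $n\in\Z/m\Z$, form the unique solution of the $4m\times4m$ system
\begin{align*}
Z^{-1}C_n+ZD_n-\lambda_n(X^{-1}A_n+XB_{n-1})-(1-\lambda_n)(Y^{-1}A_{n-1}+YB_n)&=\delta_{n,0},\\
Z^{-1}D_n+ZC_n-(1-\lambda_n)(X^{-1}B_n+XA_{n-1})-\lambda_n(Y^{-1}B_{n-1}+YA_n)&=0,\\
Z^{-1}B_n+ZA_n-(1-\mu_n)(X^{-1}D_{n+1}+XC_n)-\mu_n(Y^{-1}D_n+YC_{n+1})&=0,\\
Z^{-1}A_n+ZB_n-\mu_n(X^{-1}C_{n+1}+XD_n)-(1-\mu_n)(Y^{-1}C_n+YD_{n+1})&=0.
\end{align*}
In particular they are rational functions of $X,Y,Z$.
\end{thm}

\begin{proof}
Take a site $(i,j)$ in a row of \eqref{table}, and let $k\in\{0,1\}$ make $i+j+k$ even. Multiply \eqref{rho} by $X^iY^jZ^k$ and sum over the class of $(i,j,k)$ modulo $\Lambda$. By Corollary \ref{periodic}, the coefficients are constant on this class. The classes of the four horizontal neighbors are listed in \eqref{table}. One vertical neighbor is $(i,j,1-k)$, which carries $t_{i,j}$. The other is congruent to $(i+1,j+1,1-k)$, which carries $t_{i+1,j+1}$. The four rows of \eqref{table} thus give the four equations, in order.

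After multiplication by $Z$, the matrix of the system is polynomial in $Z$ and becomes a permutation matrix at $Z=0$. Its determinant is therefore nonzero.
\end{proof}

\begin{remark}
This is \cite[Theorem 4.6]{DS}, except that $\lambda$ and $\mu$ are interchanged in the system displayed in the arXiv text. The placement above can be tested on $T_{1,0,2}=(t_{2,0}t_{0,0}+t_{1,1}t_{1,-1})/t_{1,0}$. It gives $\rho_{1,0,2}=c_0d_1/(c_0d_1+c_1d_0)=1-\mu_0$, and this is the coefficient of $XZ^2$ in $B_0$. The interchange only relabels the parameters, so the family of arctic curves is unaffected.
\end{remark}

\section{Conclusion and discussion}

The proof of Theorem \ref{main} uses the nonlinear equation for one step forward and one step backward from the initial data. Symmetry and uniqueness do the rest. The backward step is what keeps the check short: comparing the two sides of \eqref{key} at $k=0,1$ would require the second iterate $T_{i,j,3}$, whereas at $k=0,-1$ both comparisons are the definition of $w$.

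Three steps of the earlier arguments disappear. The product formula need not be known in advance, since it is the result of iterating \eqref{key}. No identity among its exponents has to be proved, whether as the cross-ratios of $u$ and $v$ in \cite{DS} or as a recursion along mutations as in \cite{LMNT,GP}: the exponents count nested intervals in \eqref{windows}. Finally, the cross-ratios are obtained without the product formula. Their periodicity in time, on which the computation of the arctic curves rests, follows from \eqref{key} alone.

We have not revisited the asymptotic analysis of the system in Theorem \ref{system}. For the resulting curves and phases we refer to \cite{DS,BER}.

\end{document}
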